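\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Eigenframe defects of the $Q$-tensor model]{An elementary proof of the structure theorem for eigenframe defects of the $Q$-tensor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Geng and Wang on minimizers of the Landau--de Gennes energy under the constraint $|Q|=1$. The theorem states that the eigenframe defects form a countably 1-rectifiable set, and that at almost every defect the blow-up profile depends on two variables and is classified by its vanishing order. Given the analyticity of minimizers, our argument rests on Taylor's formula and the implicit function theorem. An appendix, not needed for the proof, shows that the degenerate first-order profile in the classification does occur.
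\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical formulation and main result}

A nematic liquid crystal is a fluid of rod-like molecules that tend to point in a common direction. Its defects are the places where this direction changes abruptly. The Landau--de Gennes theory describes such a material by a field with values in
\[
\mathcal{Q}_0:=\{Q\in\R^{3\times3}:\ Q=Q^T,\ \tr Q=0\}.
\]
Energy minimizers are real analytic, so their defects are visible only in the eigenvectors.

Let $\mathbb{S}^4$ be the unit sphere of $\mathcal{Q}_0$ for the inner product $A:B=\tr(AB)$. For $Q\in\mathbb{S}^4$, let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues and let $\bn,\bm,\bp$ be corresponding orthonormal eigenvectors. We call $\bn$ the \emph{leading eigenvector}. The biaxiality parameter $\beta(Q):=\sqrt6\tr(Q^3)\in[-1,1]$ equals $-1$ exactly when $\lambda_1=\lambda_2$, and then $\lambda_3=-\frac{\sqrt6}{3}$ is simple.

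On the unit ball $B_1\subset\R^3$ we consider minimizers $Q\in H^1(B_1,\mathbb{S}^4)$ of
\begin{equation}\label{energy}
\cE(Q):=\int_{B_1}\Big(\frac12|\nabla Q|^2+\frac{1}{3\sqrt6}\big(1-\beta(Q)\big)\Big)\,d\bx
\end{equation}
with Dirichlet data satisfying
\begin{equation}\label{bc}
Q|_{\partial B_1}=Q_b\in C^\omega(\partial B_1,\mathbb{S}^4),\qquad \min_{\partial B_1}\beta(Q_b)>-1,\qquad \deg(\bn,\partial B_1)\ne0.
\end{equation}
An \emph{eigenframe} is an orthonormal basis of eigenvectors, in any order. The defect set is
\begin{equation}\label{defect}
\cS(Q):=\{\bx\in B_1:\ \beta(Q(\bx))=-1,\ Q\text{ has no continuous eigenframe near }\bx\}.
\end{equation}
As in \cite{GW}, a mere exchange of $\bn$ and $\bm$ is therefore not a defect. We shall use only that $Q$ has no \emph{analytic} eigenframe near a defect, so the proof applies equally if discontinuity is understood pointwise.

Near a point $\bx_0$ with $\beta(Q(\bx_0))=-1$ there is an expansion (see Section~\ref{sec:prelim})
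\begin{equation}\label{profile}
\Big[Q+\frac{\sqrt6}{2}\Big(\bp\otimes\bp-\frac13\Id\Big)\Big](\bx_0+\bx)=\bar U(\bx)+O(|\bx|^{k+1}),
\end{equation}
where $\bar U\not\equiv0$ is a homogeneous polynomial of degree $k=k(\bx_0)\ge1$. We call $k$ the \emph{vanishing order} and $\bar U$ the \emph{blow-up profile} at $\bx_0$.

The following statement is the main theorem of Geng and Wang \cite[Theorem 1.1]{GW}, with the classification written out. It is the combination of Propositions \ref{prop:equation}, \ref{prop:rect} and \ref{prop:class} below.

\begin{theorem}\label{main}
Let $Q\in H^1(B_1,\mathbb{S}^4)$ minimize \eqref{energy} subject to \eqref{bc}.
\begin{enumerate}
\item[(a)] The set $\cS(Q)$ is covered by countably many analytic curves. In particular, it is countably $1$-rectifiable.
\item[(b)] At all but countably many points of $\cS(Q)$, hence $\mathcal{H}^1$-almost everywhere, $\bar U$ is invariant along a unit vector $\be$. After a rotation it is a function of $(x_1,x_2)$ alone.
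\item[(c)] These profiles are classified by $k$. With $\zeta=x_1+ix_2$, and in an orthonormal basis whose last vector is $\bp(\bx_0)$,
\begin{equation}\label{normalform}
\bar U=\begin{pmatrix}\operatorname{Re}P&\operatorname{Im}P&0\\ \operatorname{Im}P&-\operatorname{Re}P&0\\0&0&0\end{pmatrix},\qquad P=\prod_{j=1}^k(a_j\zeta+b_j\bar\zeta),\quad (a_j,b_j)\in\mathbb{C}^2\setminus\{0\}.
\end{equation}
If $k=1$, then either $\bar U$ vanishes exactly on $\R\be$ and its leading eigenvector has winding number $\pm\frac12$ around this line, or $\bar U$ is a \emph{wall}, that is, a constant matrix times a real linear function. If $k\ge2$, then $\bar U$ solves $\Delta\bar U=\sqrt6\,Y_k$ for a polynomial $Y_k$ determined by $\bp$, and minimizes the associated energy \eqref{Ek}.
\end{enumerate}
\end{theorem}

The proof uses the traceless part $U$ of the restriction of $Q$ to $\bp^\perp$, which is analytic and has leading term $\bar U$. Locally, the zeros of $U$ of order $k$ lie on an analytic surface $\{t=0\}$. If $t^k$ divides $U$, the quotient has simple eigenvalues and there is no defect. Otherwise these zeros satisfy a second nontrivial analytic equation, so they lie on curves. Part (b) comes from one difference quotient of $\nabla^{k-1}U$, and the equation in (c) from projecting the Euler--Lagrange system.

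\subsection{Related results}

The analyticity of minimizers of \eqref{energy} goes back to the Schoen--Uhlenbeck theory. A complete proof is given by Dipasquale, Millot and Pisante \cite{DMP}, who also study the topology of the level sets of $\beta$. Half-degree ring defects were constructed under axial symmetry by Yu \cite{Yu} and by Tai and Yu \cite{TY}.

Geng and Wang \cite{GW} treat the problem without symmetry. They derive an energy for a local order parameter, rescale it, and identify its limit by means of comparison maps. We follow them in subtracting a uniaxial tensor with axis $\bp$, but choose its amplitude so that the remainder is analytic. No energy expansion, comparison map or rectifiability criterion is then needed.

Our classification differs in two respects from the supporting Propositions 4.1 and 4.3 of \cite{GW} (we refer throughout to the arXiv version). First, those propositions assert, beyond the main theorem, that $\bar U$ vanishes only on a line. We do not claim this, and it is false in general: Appendix~\ref{app} gives a minimizer satisfying \eqref{bc} with a whole circle of defects whose profiles are walls. Second, our source term $Y_k$ contains a correction when $k\ge4$; see Remark~\ref{rmk:source}.

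The closest work to our proof of (a) is a recent note of Aubertin \cite{Au}. He shows that the defects of any analytic field of symmetric matrices lie in a locally finite union of analytic submanifolds of codimension at least two. This is stronger than (a), but does not address (b) or (c). His proof combines the \L ojasiewicz stratification of semianalytic sets, an argument of Kurdyka and Paunescu \cite{KP}, and the diagonalization theorem of Parusi\'nski and Rond \cite{PR}. Like \cite{KP,Au}, we expand in a variable transverse to a hypersurface. We expand the matrix $U$ rather than the discriminant, which removes the need for \cite{PR}, and we treat one vanishing order at a time, which removes the need for stratification.

Removing the trace and dividing by a power of the parameter is a classical device from the proof of Rellich's one-parameter theorem \cite{Re}. Part (i) of Lemma~\ref{lem:order} is standard; see Mityagin \cite{Mi}. Part (ii) is the analytic case of an argument from the theory of singular sets \cite{Han}, which appears in blow-up form in \cite{GW}.

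Section~\ref{sec:prelim} introduces $U$ and the lemma on vanishing orders. Section~\ref{sec:eq} derives the equation for the profiles. Section~\ref{sec:class} proves rectifiability and completes the classification.

\section{Preliminaries}\label{sec:prelim}

Minimality enters only through the following regularity result, which is also the starting point of \cite{GW}.

\begin{prop}[{\cite[Theorem 1.2]{DMP}}]\label{prop:reg}
A minimizer of \eqref{energy} with Dirichlet data in $C^\omega(\partial B_1,\mathbb{S}^4)$ is real analytic on $\bar B_1$.
\end{prop}

A minimizer is thus a classical solution of the Euler--Lagrange system
\begin{equation}\label{EL}
-\Delta Q=\Lambda Q+Q^2-\tfrac13\Id,\qquad \Lambda:=|\nabla Q|^2-\tr(Q^3).
\end{equation}

By the implicit function theorem, a simple eigenvalue of an analytic symmetric matrix field is analytic, and locally has an analytic unit eigenvector. Therefore
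\begin{equation}\label{U}
U:=Q-\frac32\lambda_3\Big(\bp\otimes\bp-\frac13\Id\Big)=\frac{\lambda_1-\lambda_2}{2}\,(\bn\otimes\bn-\bm\otimes\bm)
\end{equation}
is analytic on the open set $\{\lambda_2>\lambda_3\}$. Its zero set is $\{\beta(Q)=-1\}$, and it takes values in the two-dimensional space
\[
\mathcal{U}_{\bp}:=\{A\in\mathcal{Q}_0:\ A\bp=0\}.
\]
Every zero of $U$ has finite order. Otherwise $\beta(Q)$ would equal $-1$ on an open set, hence on $\bar B_1$ by analyticity, contrary to \eqref{bc}. The order is even bounded, since it is upper semicontinuous and the zero set is compact.

The identity $1=|Q|^2=\frac32\lambda_3^2+|U|^2$ gives $\frac32\lambda_3=-\frac{\sqrt6}{2}\sqrt{1-|U|^2}$, so
\[
Q+\frac{\sqrt6}{2}\Big(\bp\otimes\bp-\frac13\Id\Big)=U+O(|U|^2).
\]
This proves \eqref{profile}, with $\bar U$ the first nonzero homogeneous term in the Taylor series of $U$ at $\bx_0$. Since $U\bp=0$, the values of $\bar U$ lie in $\mathcal{U}_{\bp(\bx_0)}$.

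\begin{lemma}\label{lem:order}
Let $F$ be a vector-valued analytic function on an open subset of $\R^d$, all of whose zeros have finite order. Let $Z_k$ be the set of zeros of order exactly $k\ge1$. Let $\bx_0\in Z_k$, and let $\bar F$ be the term of degree $k$ in the Taylor series of $F$ at $\bx_0$.
\begin{enumerate}
\item[(i)] Some partial derivative $h$ of order $k-1$ of a component of $F$ vanishes on $Z_k$ and has $\nabla h(\bx_0)\ne0$. Consequently $\{F=0\}$ is covered by countably many analytic hypersurfaces.
\item[(ii)] If $\bx_0$ is not isolated in $Z_k$, then $\partial_{\be}\bar F\equiv0$ for some unit vector $\be$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor $H:=\nabla^{k-1}F$ vanishes on $Z_k$, and $\nabla H(\bx_0)\neq0$. A suitable component of $H$ serves as $h$. There are only countably many functions $h$ of this kind, and each set $\{h=0,\ \nabla h\ne0\}$ is an analytic hypersurface. This proves (i).

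For (ii), choose $\bx_j\in Z_k\setminus\{\bx_0\}$ with $\bx_j\to\bx_0$ and $(\bx_j-\bx_0)/|\bx_j-\bx_0|\to\be$. Then
\[
\nabla^{k-1}\partial_{\be}\bar F=\partial_{\be}H(\bx_0)=\lim_{j\to\infty}\frac{H(\bx_j)-H(\bx_0)}{|\bx_j-\bx_0|}=0.
\]
As $\partial_{\be}\bar F$ is a homogeneous polynomial of degree $k-1$, it vanishes identically.
\end{proof}

\section{Equation for $U$}\label{sec:eq}

Let $\Pi=\Pi_{\bx}$ be the orthogonal projection of the symmetric matrices onto $\mathcal{U}_{\bp(\bx)}$. Explicitly, $\Pi A=TAT-\frac12\tr(TA)\,T$ with $T=\Id-\bp\otimes\bp$. Define the analytic field
\[
Y:=\Pi\Big(\sum_{i=1}^3\partial_i\bp\otimes\partial_i\bp\Big).
\]

\begin{prop}\label{prop:equation}
Let $\bx_0$ be a zero of $U$ of order $k\ge2$. The Taylor series of $Y$ at $\bx_0$ has no terms of degree less than $k-2$, and its term $Y_k$ of degree $k-2$ satisfies
\[
\Delta\bar U=\sqrt6\,Y_k.
\]
Thus $\bp$ determines $\bar U$ up to a homogeneous harmonic polynomial of degree $k$. Moreover, $\bar U$ is the unique minimizer in $H^1(B_1,\mathcal{U}_{\bp(\bx_0)})$, for its own boundary values, of
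\begin{equation}\label{Ek}
\cE^k(V):=\int_{B_1}\Big(\frac12|\nabla V|^2+\sqrt6\,Y_k:V\Big)\,d\bx.
\end{equation}
\end{prop}

\begin{proof}
The projection $\Pi$ annihilates $\Id$ and every matrix $\bp\otimes\mathbf{a}+\mathbf{a}\otimes\bp$. Hence \eqref{U} and the product rule give
\[
\Pi Q=U,\qquad \Pi(Q^2)=(\lambda_1+\lambda_2)U=-\lambda_3U,\qquad \Pi(\Delta Q)=\Pi(\Delta U)+3\lambda_3Y.
\]
Applying $\Pi$ to \eqref{EL}, we obtain
\begin{equation}\label{eqU}
\Pi(\Delta U)+3\lambda_3Y=(\lambda_3-\Lambda)\,U.
\end{equation}
Evaluate this at $\bx_0+\bx$. The right-hand side is $O(|\bx|^k)$, and $3\lambda_3=-\sqrt6+O(|\bx|)$. Since $\Pi=\Pi_{\bx_0}+O(|\bx|)$ and $\Pi_{\bx_0}\Delta\bar U=\Delta\bar U$, we also have $\Pi(\Delta U)=\Delta\bar U(\bx)+O(|\bx|^{k-1})$. It follows that
\[
\sqrt6\,Y(\bx_0+\bx)=\Delta\bar U(\bx)+O(|\bx|^{k-1}),
\]
which is the first assertion. For $X\in H^1_0(B_1,\mathcal{U}_{\bp(\bx_0)})$, integration by parts now gives $\cE^k(\bar U+X)-\cE^k(\bar U)=\frac12\int_{B_1}|\nabla X|^2\,d\bx$.
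\end{proof}

\begin{rmk}\label{rmk:source}
In \cite{GW} the source is defined with the frozen projection $\Pi_{\bx_0}$. With $\mathbf{q}=\bp-\bp(\bx_0)$ one has
\[
\Pi_{\bx_0}\Big(\sum_i\partial_i\bp\otimes\partial_i\bp\Big)=\Pi_{\bx_0}Y-\frac12|\nabla\bp|^2\,\Pi_{\bx_0}(\mathbf{q}\otimes\mathbf{q}).
\]
The last term vanishes to at least second order at $\bx_0$, so the two sources agree for $k=2,3$. For $k\ge4$ it can contribute, and \eqref{eqU} shows that the moving projection is the one to use.
\end{rmk}

\section{Rectifiability and classification of local behaviors of $U$}\label{sec:class}

Write $\cS(Q)=\bigcup_{k\ge1}\cS_k$, where $\cS_k$ is the set of defects of vanishing order $k$.

\begin{prop}[Rectifiability]\label{prop:rect}
Each $\cS_k$ is covered by countably many analytic curves.
\end{prop}

\begin{proof}
By second countability it suffices to work near a point $\bx_0\in\cS_k$. Lemma~\ref{lem:order}(i) and the inverse function theorem give analytic coordinates $(y,t)\in\R^2\times\R$, centered at $\bx_0$, in which $\cS_k\subset\{t=0\}$. On a small cylinder $D\times(-\rho,\rho)$, with $D$ a disc, group the Taylor series of $U$ as
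\[
U(y,t)=\sum_{j=0}^{k-1}A_j(y)\,t^j+t^k\,G(y,t),
\]
with $A_j$ and $G$ analytic. Vanishing orders do not depend on the coordinates, so each $A_j(y)=\partial_t^jU(y,0)/j!$ is zero whenever $(y,0)\in\cS_k$.

Suppose that all the $A_j$ vanish identically. Then $U=t^kG$, and $G(0,0)\ne0$ because the order at $\bx_0$ is exactly $k$. We have $G\in\mathcal{U}_{\bp}$ for $t\neq0$, and by continuity also for $t=0$. The eigenvalues of $G$ are therefore $0$ and $\pm|G|/\sqrt2$, and they are simple near $\bx_0$. So $G$ has an analytic eigenframe there, one of whose vectors is $\bp$. This frame diagonalizes
\[
Q=\frac32\lambda_3\Big(\bp\otimes\bp-\frac13\Id\Big)+t^kG,
\]
which contradicts $\bx_0\in\cS(Q)$.

Hence some $A_j$ is not identically zero on $D$, so all its zeros have finite order. By Lemma~\ref{lem:order}(i) with $d=2$, the set $\{A_j=0\}\times\{0\}$ is covered by countably many analytic curves. This set contains all points of $\cS_k$ in the cylinder.
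\end{proof}

\begin{prop}[Classification]\label{prop:class}
At every point of $\cS_1$, and at all but countably many points of each $\cS_k$, the profile $\bar U$ is invariant along a unit vector $\be$ and has the form \eqref{normalform}. Let $k_+$, $k_-$ and $k_0$ count the factors for which $|a_j|-|b_j|$ is positive, negative and zero, respectively, so that $k=k_++k_-+k_0$.
\begin{enumerate}
\item If $k_0=0$, then $\{\bar U=0\}=\R\be$, and the leading eigenvector of $\bar U$ has winding number $\frac12(k_+-k_-)$ around this line.
\item If $k_0>0$, then $\{\bar U=0\}$ consists of $k_0$ planes through $\R\be$, counted with multiplicity. Away from $\R\be$ the eigenframe of $\bar U$ continues analytically across these planes, and it turns by the angle $\pi(k_+-k_-)$ around $\R\be$. The vectors $\bn$ and $\bm$ are exchanged across the planes of odd multiplicity.
\end{enumerate}
For $k=1$ these two cases are the half-degree profile and the wall.
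\end{prop}

\begin{proof}
If $k=1$, the linear map $\bar U:\R^3\to\mathcal{U}_{\bp(\bx_0)}\cong\R^2$ has a unit vector $\be$ in its kernel. For general $k$, Lemma~\ref{lem:order}(ii) provides $\be$ at every non-isolated point of $\cS_k$, and a subset of $\R^3$ has at most countably many isolated points.

Rotate $\be$ to the $x_3$-axis. Since $\bar U$ takes values in $\mathcal{U}_{\bp(\bx_0)}$, it has the matrix form in \eqref{normalform} for a nonzero complex polynomial $P(x_1,x_2)$, homogeneous of degree $k$. By the fundamental theorem of algebra, $P$ is a product of $k$ linear factors.

As a map of the plane, $a_j\zeta+b_j\bar\zeta$ has determinant $|a_j|^2-|b_j|^2$. If the determinant is nonzero, the factor vanishes only at $\zeta=0$ and has winding number $\pm1$ according to its sign. Otherwise the factor is a complex multiple of a real linear form. Thus $P=LP_1$, where $L$ is a product of $k_0$ real linear forms, and $P_1$ has no zeros with $\zeta\ne0$ and has winding number $k_+-k_-$. With $\vartheta=\frac12\arg P_1$, the vectors
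\[
(\cos\vartheta,\sin\vartheta,0)\qquad\text{and}\qquad(-\sin\vartheta,\cos\vartheta,0)
\]
are eigenvectors of $\bar U$ with eigenvalues $L|P_1|$ and $-L|P_1|$. Both (1) and (2) follow.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rmk}
A wall has a constant eigenframe. So if one counts $\bx_0$ as a defect only when the eigenframe of its \emph{profile} is discontinuous, every defect of order one has degree $\pm\frac12$, as stated in \cite[Proposition 4.1]{GW}. For the eigenframe of $Q$ itself, the appendix shows that walls cannot be omitted. We do not determine which of the forms \eqref{normalform} with $k\ge2$ are attained by minimizers.
\end{rmk}

\appendix
\section{A ring of defects with wall profile}\label{app}

Nothing above depends on this appendix. Aubertin \cite{Au} observed that the field $\big(\begin{smallmatrix}x&y^2\\y^2&-x\end{smallmatrix}\big)$ has a defect although its leading term has none. We show that this also happens for minimizers.

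\begin{prop}
There is a minimizer of \eqref{energy} satisfying \eqref{bc} for which $\cS_1$ contains a circle at every point of which $\bar U$ is a wall.
\end{prop}

\begin{proof}
\emph{Step 1: a criterion for minimality.} We use a standard computation for sphere-valued maps. Let $Q\in C^2(\bar B_1,\mathbb{S}^4)$ solve \eqref{EL} with $|\nabla Q|^2\le8$, and let $Q+V$ be a competitor with the same boundary values. Then $2Q:V=-|V|^2$ and $|Q+V/3|\le1$. The traceless part of $V^2$ has norm $|V|^2/\sqrt6$, and $\Lambda\le8+1/\sqrt6$. The first Dirichlet eigenvalue of $B_1$ is $\pi^2$, so
\begin{align*}
2\big(\cE(Q+V)-\cE(Q)\big)&=\int_{B_1}\Big(|\nabla V|^2-\Lambda|V|^2-2\big(Q+\tfrac13V\big):V^2\Big)\\
&\ge\Big(\pi^2-8-\frac3{\sqrt6}\Big)\int_{B_1}|V|^2.
\end{align*}
The constant is positive, so $Q$ is the unique minimizer for its boundary values. The same estimate shows that the second variation at $Q$ is positive definite.

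\smallskip
\emph{Step 2: a cylindrical solution.} In cylindrical coordinates $(r,\phi,z)$ put
\[
E_0=\frac{3\,\be_z\otimes\be_z-\Id}{\sqrt6},\qquad E_1=\be_r\otimes\be_z+\be_z\otimes\be_r,\qquad E_2=\frac{\be_r\otimes\be_r-\be_\phi\otimes\be_\phi}{\sqrt2}.
\]
For the radial ansatz $Q^0=\cos\theta(r)E_0+\sin\theta(r)E_2$ (compare \cite{DRSZ}), we have $\beta(Q^0)=\cos3\theta$ and $|\nabla Q^0|^2=\theta'^2+4r^{-2}\sin^2\theta$. The system \eqref{EL} becomes
\[
r(r\theta')'=2\sin2\theta+\frac{r^2}{\sqrt6}\sin3\theta.
\]
With $\theta=r^2g$ this reads $g''+5g'/r=\Phi(r^2,g)$, where $\Phi$ is entire. So for each $a\ge0$ there is a solution with $g(0)=a$, analytic in $r^2$, and $g\in C^1[0,1]$ depends continuously on $a$. The field $Q^0$ is analytic, since $r^2E_2$ is a polynomial.

Let $a>0$. As long as $\theta\le\pi/3$, we have $\theta'>0$. Multiplying the equation by $2\theta'$ and integrating gives
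\[
0\le(r\theta')^2-4\sin^2\theta=\frac{2}{\sqrt6}\int_0^rs^2\sin(3\theta)\,\theta'\,ds\le r^2.
\]
The lower bound implies that $\tan(\theta/2)\ge ar^2/2$ and that $r^{-1}\sin\theta$ is nondecreasing. Hence there is a largest $a$ for which $\theta\le\pi/3$ on $[0,1]$. For this value $\theta(1)=\pi/3$, and $|\nabla Q^0|^2\le8r^{-2}\sin^2\theta+1\le7$. Fix a slightly larger $a$. Then, for $0<r\le1$,
\[
|\nabla Q^0|^2<8,\qquad\theta'>0,\qquad\theta<\pi/2,
\]
and $\theta(r_0)=\pi/3$ for some $r_0\in(0,1)$. Set $z_0=\sqrt{1-r_0^2}$.

\smallskip
\emph{Step 3: perturbation.} The field $\psi(r,z)E_1$ is orthogonal to $Q^0$. It solves the linearization of \eqref{EL} at $Q^0$ if
\[
\psi_{rr}+r^{-1}\psi_r-r^{-2}\psi+\psi_{zz}+c(r)\psi=0,\qquad c:=\Lambda(Q^0)-Q^0_{\phi\phi}\le8+\frac3{\sqrt6}<\pi^2.
\]
For $\kappa\in\{\pi,2\pi\}$, take $\psi=r\chi_\kappa(r)\sin\kappa z$, where $\chi_\kappa$ is a nonzero solution of $\chi''+3\chi'/r=(\kappa^2-c)\chi$ that is analytic in $r^2$. Since $\kappa^2>c$, it has no zero in $[0,1]$. A linear combination of these two solutions therefore gives analytic fields $\psi^\tau E_1$, affine in $\tau\in\R$, with $\psi^\tau$ odd in $z$ and
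\[
\psi^\tau(r_0,z)=\sin\pi z-\frac\tau2\sin2\pi z=(1-\tau\cos\pi z)\sin\pi z.
\]
Fix a compact interval $J$, with $1$ in its interior, such that $\psi^\tau(r_0,z)>0$ for $\tau\in J$ and $z_0/2\le z\le z_0$.

Seek a solution of \eqref{EL} in the form $Q=(Q^0+V)/|Q^0+V|$, with $V\perp Q^0$ and $V=\varepsilon\psi^\tau E_1$ on $\partial B_1$. The linearized Dirichlet problem is invertible by Step 1 and Schauder theory. For small $\varepsilon>0$, the implicit function theorem gives solutions
\[
Q=Q^0+\varepsilon\psi^\tau E_1+O(\varepsilon^2)\quad\text{in }C^{2,1/2}(\bar B_1),
\]
depending continuously on $\tau\in J$, with error uniform in $\tau$. Their boundary values are analytic. By Step 1 they are unique minimizers. Hence they are analytic, and they inherit the symmetry $Q(R\bx)=RQ(\bx)R^T$ for all $R\in O(3)$ preserving the $z$-axis.

In particular $\be_\phi$ is an eigenvector of $Q$. Its eigenvalue is negative, since $Q^0_{\phi\phi}\le-1/\sqrt6$. As $C^1$ functions of $(r,z)$,
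\[
u:=\frac{Q_{zz}-Q_{rr}}2=\frac{\sin(\pi/3-\theta)}{\sqrt2}+O(\varepsilon^2),\qquad v:=Q_{rz}=\varepsilon\psi^\tau+O(\varepsilon^2),
\]
and $v$ is odd in $z$. We have $\beta(Q)=-1$ exactly where $u+iv=0$. Elsewhere $\bn=\cos\alpha\,\be_z+\sin\alpha\,\be_r$ with $2\alpha=\arg(u+iv)$.

\smallskip
\emph{Step 4: the boundary condition.} At both poles $u>0=v$. Along a meridian of $\partial B_1$, the function $u$ has exactly two zeros, both simple. They lie near $(r_0,\pm z_0)$, and there $\pm v>0$. So $u+iv$ does not vanish on the meridian, and $\alpha$ goes from $0$ at the north pole to $\pi$ at the south pole. Thus $\bn$ is homotopic to the identity on $\partial B_1$, and \eqref{bc} holds for every $\tau\in J$.

\smallskip
\emph{Step 5: the ring.} For $|z|\le z_0/2$, the set $\{u=0\}$ is an analytic graph $r=\rho(z)=r_0+O(\varepsilon^2)$, on which $\partial_ru\ne0$. The quantity
\[
\partial_zv(\rho(0),0)=\varepsilon\pi(1-\tau)+O(\varepsilon^2)
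\]
is continuous in $\tau$ and changes sign on $J$. Choose $\tau$ so that it vanishes. Since $v(\cdot,0)\equiv0$, on the circle $\Gamma=\{r=\rho(0),\,z=0\}$ we have $u=v=0$, $\nabla v=0$ and $\nabla u\ne0$. Near $\Gamma$,
\[
\bp=\be_\phi,\qquad U=u\,(\be_z\otimes\be_z-\be_r\otimes\be_r)+vE_1.
\]
So at each point of $\Gamma$ the order is one and the profile is a wall.

Finally, the analytic function $v(\rho(z),z)$ is positive at $z=z_0/2$, so it is nonzero for all small $z\ne0$. At the corresponding points the eigenvalues of $Q$ are simple, with eigenvectors $(\be_z\pm\be_r)/\sqrt2$ and $\be_\phi$. At points of $\{z=0\}\setminus\Gamma$ near $\Gamma$ they are also simple, with eigenvectors $\be_z$, $\be_r$ and $\be_\phi$. Hence neither the eigenframe nor the leading eigenvector has a limit at any point of $\Gamma$, and $\Gamma\subset\cS_1$.
\end{proof}

\end{document}
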